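\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\renewcommand{\l}{\lambda}
\renewcommand{\o}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ov}{\overline}

\begin{document}

\title[The Nirenberg problem on half spheres]{The Nirenberg problem on half spheres:\\ A local blow up analysis and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the blow up of finite energy solutions of the subcritical Nirenberg problem on half spheres of dimension $n\geq5$, one point at a time, for curvatures $K$ of class $C^2$ and arbitrary weak limits. At boundary points where $\partial_\nu K\neq0$, the blow up rate and the vortex system found by Ahmedou and Ben Ayed hold without any non degeneracy assumption. At non degenerate critical points of $K$ lying on the boundary, which their hypotheses exclude, the blow up is governed by a corrected Laplacian. Conversely, clusters of every size form at every non degenerate saddle or minimum of $K$ along the boundary with $\partial_\nu K>0$. In dimension six we construct solutions with residual mass and interior bubbles, whose existence was an open problem. In dimension four we bound the size of the clusters explicitly and show that non simple blow up occurs.

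\medskip
\noindent{\bf AMS subject classification:} 58J05, 35B44, 35B33.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Nirenberg asked which functions $K$ on the round sphere $(\Sp^n,g_0)$ are scalar curvatures of metrics conformal to $g_0$. For $n\geq3$ one has to find a positive solution of
$$Lu=Ku^p,\qquad L:=-\D_{g_0}+\frac{n(n-2)}4,\qquad p:=\frac{n+2}{n-2}.$$
A classical approach is to lower the exponent to $p-\e$ and to describe the solutions which blow up as $\e\to0$, see \cite{Li1}. Suppose that $n\geq5$ and that $K$ is a Morse function with $\D K\ne0$ at its critical points. Malchiodi and Mayer \cite{MM1,MM2} proved that solutions with bounded energy and zero weak limit form exactly one bubble at each blow up point, and that every set of critical points with $\D K<0$ occurs. Ahmedou, Ben Ayed and El Mehdi \cite{ABE} treated non zero weak limits (\emph{residual mass}) for $n\geq7$. Blow up with unbounded energy was constructed in \cite{CL}.

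Our subject is the corresponding problem on the half sphere with minimal boundary,
$$
(\mathcal P_\e)\qquad Lu=Ku^{p-\e},\quad u>0\ \mbox{ in }\Sp^n_+,\qquad \partial_\nu u=0\ \mbox{ on }\partial\Sp^n_+,
$$
where $\nu$ is the outward normal. Let $K_1$ be the restriction of $K$ to the boundary. Under non degeneracy conditions, blow ups are simple for $n=3$ \cite{Li2,DMO}, and for $n=4$ under a further condition on $K_1$ \cite{BGO}. For $n\geq5$, Ahmedou and Ben Ayed \cite{AB} described the finite energy blow up when $K\in C^3$ satisfies:

\smallskip
\noindent{\bf (H1)} every interior critical point of $K$ is non degenerate, and $\D K\neq0$ there;

\noindent{\bf (H2)} every critical point of $K_1$ is non degenerate, and $\partial_\nu K\neq0$ there.
\smallskip

\noindent They found that several bubbles may gather at a boundary point $z$, in a pattern given by a critical point of the Kirchhoff--Routh function
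$$
\mathcal F_{z,m}(\xi_1,\dots,\xi_m):=\frac12\sum_{i=1}^mD^2K_1(z)(\xi_i,\xi_i)+\sum_{i<j}\frac1{|\xi_i-\xi_j|^{n-2}},
$$
defined for distinct $\xi_i\in T_z\partial\Sp^n_+$. In \cite{AB1} they built such clusters from non degenerate critical points of $\mathcal F_{z,m}$. Their classification does not cover residual mass in dimension six.

We assume neither (H1) nor (H2). To state the results we fix some notation. The function $K$ and the solutions are extended evenly to $\Sp^n$. At a boundary point, $\n K$, $D^2K$ and $\D K$ are the full $n$-dimensional derivatives computed from $\Sp^n_+$. We put
$$\b:=\frac{n-2}2,\qquad U(y):=\frac{c_0}{(1+|y|^2)^{\b}},\qquad c_0:=(n(n-2))^{\b/2},$$
$$\mu_n:=\frac{\Gamma(\frac{n-1}2)}{\sqrt\pi\,\Gamma(\frac n2)},\qquad \kappa_n:=\frac{4\,\Gamma(n)}{(n-2)\,\Gamma(\frac n2)^2}.$$
The \emph{chart at} $z\in\Sp^n$ is the stereographic chart $x\in\R^n=T_z\Sp^n$ in which $z=0$ and $g_0=(1+|x|^2/4)^{-2}|dx|^2$. If $z$ is a boundary point, we arrange that $\Sp^n_+=\{x_n>0\}$. With $\phi:=(1+|x|^2/4)^{-\b}$, the \emph{bubble based at $z$} with center $a_i\in\R^n$ and speed $\l_i$ is
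$$\d_i:=\phi^{-1}\l_i^{\b}\,U(\l_i(x-a_i)).$$
It solves $L\d_i=\d_i^p$ on $\Sp^n$. (The speeds in \cite{AB} are asymptotically twice ours.)

At a boundary point $z$, let $A:=D^2K_1(z)$ and let $b$ be the gradient at $z$ of the function $\partial_\nu K$ on $\partial\Sp^n_+$. If $A$ is invertible we set
\begin{equation}\label{corr}
\xi(z):=\mu_nA^{-1}b,\qquad \widetilde\D K(z):=\D K(z)-(n-2)\mu_n^2\;b\cdot A^{-1}b .
\end{equation}
At an interior point we set $A:=D^2K(z)$, $\xi(z):=0$ and $\widetilde\D K(z):=\D K(z)$. We call $z\in\ov{\Sp^n_+}$ a \emph{Morse point} if $\n K(z)=0$ and both $D^2K(z)$ and $A$ are invertible. Finally, given a weak limit $\o$, we define
$$
\Lambda(z):=\frac{2\mu_n}{n-2}\frac{\partial_\nu K(z)}{K(z)},\qquad \Theta(z):=-\frac{2}{(n-2)^2}\frac{\widetilde\D K(z)}{K(z)},
$$
$$
\Theta_\o(z):=\begin{cases}\Theta(z)&\mbox{if }n\ne6,\\ \Theta(z)-\frac54K(z)\,\o(z)&\mbox{if }n=6.\end{cases}
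$$

\begin{thm}\label{t1}
Let $n\geq5$ and $0<K\in C^2(\ov{\Sp^n_+})$. Let $(u_\e)$ be a sequence of solutions of $(\mathcal P_\e)$, with $\e\geq0$ and $\e\to0$, which is bounded in $H^1$ and converges weakly to $\o\geq0$. Along a subsequence there are a finite set $\Sigma\subset\Sp^n$ and, for each $z\in\Sigma$, a number $m(z)\geq1$ of bubbles $\d_i$, $i\in B_z$, based at $z$, with $a_i\to0$ and $\l_i\to\infty$, such that
\begin{equation}\label{dec}
u_\e=(1+o(1))\,W_\e\ \mbox{ uniformly on }\Sp^n,\qquad W_\e:=\o+\sum_{z\in\Sigma}K(z)^{-\frac{n-2}4}\sum_{i\in B_z}\d_i ,
\end{equation}
and $u_\e-W_\e\to0$ in $H^1$. For each $z\in\Sigma\cap\ov{\Sp^n_+}$ the following hold.
\begin{enumerate}
\item[(a)] If $z$ is an interior point, then $\n K(z)=0$ and $\Theta_\o(z)\geq0$, and $\o=0$ if $n=5$. If $z$ is a boundary point, then $\n K_1(z)=0$ and $\partial_\nu K(z)\geq0$.

\item[(b)] If $z$ is a boundary point with $\partial_\nu K(z)>0$, then for all $i\in B_z$ the center $a_i$ lies on the boundary and $\e\l_i\to\Lambda(z)$.

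\item[(c)] In the situation of (b), put
$$\ell_\e:=(\kappa_nK(z))^{1/n}\big(\e/\Lambda(z)\big)^{(n-2)/n}.$$
Then $|a_i-a_j|\geq c\,\ell_\e$ for $i\neq j$ in $B_z$. Let $G\subset B_z$ be a maximal set of indices whose centers are at mutual distances $O(\ell_\e)$, and let $\ov a$ be the barycenter of these centers. Then $\n K_1(\ov a)=o(\ell_\e)$, and $((a_i-\ov a)/\ell_\e)_{i\in G}$ converges to a critical point of $\mathcal F_{z,\#G}$.

\item[(d)] If in addition $D^2K_1(z)$ is invertible, then $(a_i/\ell_\e)_{i\in B_z}$ converges to a critical point of $\mathcal F_{z,m(z)}$. In this case $m(z)=1$ if $z$ is a local maximum of $K_1$, and $\l_ia_i\to\xi(z)$ whenever $m(z)=1$.

\item[(e)] Let $z$ be a Morse point, in the interior or on the boundary. Then $\l_ia_i\to\xi(z)$ for all $i\in B_z$. If $\widetilde\D K(z)\neq0$ or $n\leq6$, then $m(z)=1$. If $n\geq6$, then
\begin{equation}\label{rate}
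\e\l_i^2\to\Theta_\o(z)\qquad\mbox{for all }i\in B_z .
\end{equation}
If $n=5$, then $\o=0$, and \eqref{rate} holds provided that every zero of $\n K$ in $\Sigma\cap\ov{\Sp^n_+}$ is a Morse point with $\widetilde\D K\neq0$.
\end{enumerate}
\end{thm}

\begin{rem}
(i) A point with $m(z)=1$ is called isolated simple in \cite{AB}. Under (H1) and (H2), Theorem \ref{t1} contains Theorems 1.1--1.4 of \cite{AB}. Their alternative (c) takes the following form: $m(z)=1$ if and only if $|a_i|=O(\e)$ for all $i\in B_z$. Even under these hypotheses we obtain more. The $H^1$ decomposition becomes a pointwise one, the bounds on $\l_i|a_i|$ become limits, and $n=6$ with $\o\neq0$ is included.

(ii) Statements (a)--(c) require no non degeneracy. For example, $K_1$ may be constant. Except for the last clause of (e), nothing is assumed about $K$ away from the point under study.

(iii) Boundary Morse points are excluded by (H2). They appear in the study of critical points at infinity in \cite{AB2}, under a condition which forces $b=0$. When $b\neq0$, the numbers $\widetilde\D K(z)$ and $\D K(z)$ can have opposite signs. By Theorem \ref{t2} below, blow up can thus occur at a non degenerate critical point of $K$ with $\D K>0$.

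(iv) At a zero of $\n K$ which is not a Morse point we claim only (a). When $\Theta_\o(z)=0$ we do not decide whether blow up at $z$ occurs.
\end{rem}

We turn to the converse. A function $\o$ is called a \emph{non degenerate limit} if $\o=0$, or if $\o$ solves $(\mathcal P_0)$ and $L-pK\o^{p-1}$ has trivial kernel under the Neumann condition.

\begin{thm}\label{t2}
Let $n\geq5$, $0<K\in C^2(\ov{\Sp^n_+})$, and let $\o$ be a non degenerate limit. Choose a non empty finite set of points $z\in\ov{\Sp^n_+}$ and integers $m(z)\geq1$, each point being of one of the following types.
\begin{enumerate}
\item[(I)] $z$ is a non degenerate critical point of $K_1$ with $\partial_\nu K(z)>0$. If $z$ is a local maximum of $K_1$, then $m(z)=1$. Otherwise $m(z)$ is arbitrary.
\item[(II)] $z$ is a Morse point with $\Theta_\o(z)>0$, and $m(z)=1$. If $n=5$, this type is allowed only for $\o=0$.
\end{enumerate}
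Then for every small $\e>0$ there is a solution $u_\e$ of $(\mathcal P_\e)$ such that \eqref{dec} holds with exactly these points, together with their mirror images, and these multiplicities.
\end{thm}

\begin{rem}
Under (H1) and (H2), Theorems \ref{t1} and \ref{t2} give the exact list of the blow up sets and multiplicities which occur with zero weak limit. The construction of \cite{AB1} needs a non degenerate critical point of $\mathcal F_{z,m}$. Such a point is found there for $m=2$ when $A$ has a simple positive eigenvalue, and for all $m$ when $A$ has exactly one positive eigenvalue. It need not exist: if $A$ is the identity and $m\geq 2$, all critical points are degenerate by rotation invariance.
\end{rem}

Dimension four behaves differently, since the size of a cluster is bounded in terms of $K$.

\begin{thm}\label{t3}
Let $n=4$, $0<K\in C^2(\ov{\Sp^4_+})$, and let $z$ be a non degenerate critical point of $K_1$ with $\partial_\nu K(z)\neq0$. Let $\varrho$ be the least positive eigenvalue of $D^2K_1(z)$, with $\varrho=\infty$ if there is none, and put
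$$\Lambda_\o:=\frac{\partial_\nu K(z)}{2K(z)}-3\sqrt{2K(z)}\;\o(z).$$
\begin{enumerate}
\item[(a)] Every sequence $(u_\e)$ as in Theorem \ref{t1} has a subsequence satisfying \eqref{dec}. If $z\in\Sigma$, then $\Lambda_\o\geq0$ and
$$m(z)\leq1+\Big(\frac{K(z)\Lambda_\o^2}{3\varrho}\Big)^2.$$
In particular $m(z)=1$ if $K(z)\Lambda_\o^2<3\varrho$.
\item[(b)] Let $\o$ be a non degenerate limit with $\Lambda_\o>0$. For small $\e>0$ there are solutions satisfying \eqref{dec} with $\Sigma=\{z\}$ and $m(z)=1$. If $\varrho$ is a simple eigenvalue and $K(z)\Lambda_\o^2>3\varrho$, there are also solutions with $m(z)=2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c1}
On $\Sp^6_+$, and on $\Sp^6$, there is a smooth $K>0$ for which the subcritical problem has energy bounded solutions with non zero weak limit blowing up at interior points. On $\Sp^4_+$ there is a smooth $K>0$ for which such solutions blow up at a boundary point.
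\end{cor}

The first statement answers the question raised after Theorem 1.3 of \cite{AB}. The second shows that the absence of residual mass for $n\leq4$, mentioned in \cite{AB} before Theorem 1.2, fails at boundary points when $n=4$.

We now describe the method. The analysis of \cite{AB} avoids pointwise estimates, and its error terms couple each bubble with all the others. We start instead from a pointwise estimate of the kind introduced by Druet, Hebey and Robert \cite{DHR}, see also \cite{Pr}, which we prove by a short comparison argument. We then apply Pohozaev identities at the radius of influence of each bubble, as in Druet \cite{Dr}, after removing the faster bubbles. The resulting errors are local, and this is what makes (H1) and (H2) unnecessary. The exclusion of tight clusters in Proposition \ref{notower} is a limit form of the barycentric argument of \cite{AB,AB2}. Averages of $\n K$ against a bubble, which lead to \eqref{corr}, go back to Li \cite{Li1}, and the special role of the weak limit in dimension six is known for Yamabe type equations \cite{Dr}. For the converse, the same identities define a pseudogradient for a finite dimensional reduction in the style of \cite{BLR,AB1}. We apply Wa\.zewski's principle \cite{Wa} to it.

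Section 2 contains the pointwise estimate and Section 3 the balancing conditions. Theorems \ref{t1} and \ref{t3}(a) are proved in Section 4, and the existence results in Section 5. The reduction is carried out in the appendix.

\section{Pointwise description of the neighborhood at infinity}

From now on $n\geq4$. We work on $\Sp^n$, where $K$ is Lipschitz, and call a point interior if it is off the equator $\partial \Sp^n_+$. We write $\langle u,v\rangle:=\int vLu$, $\|u\|^2:=\langle u,u\rangle$, and $\|\cdot\|_r$ for the $L^r$ norm. We drop the index $\e$ and pass to subsequences freely, so that every ratio we consider has a limit in $[0,\infty]$.

A \emph{configuration} is a sequence of positive functions $W=\o+\sum_{i=1}^N\a_i\d_i$ of the following kind. The function $\o\geq0$ is a fixed solution of $L\o=K\o^p$, so $\o\in C^2$ and either $\o=0$ or $\o>0$. The $\a_i>0$ are constants. The bubble $\d_i$ is based at a fixed point $z_i$, with $a_i\to0$ and $\l_i\to\infty$, and
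\begin{gather}
K(z_i)\,\a_i^{p-1}\l_i^{-\b\e}\to1,\label{alpha}\\
\l_i/\l_j+\l_j/\l_i+\l_i\l_j|a_i-a_j|^2\to\infty\quad\mbox{if }i\neq j\mbox{ and }z_i=z_j.\label{orth}
\end{gather}
A sequence $u\in H^1(\Sp^n)$ is \emph{close to $W$} if
\begin{equation}\label{close}
\|u-W\|_{p+1}\to0,\qquad Lu=Ku_+^{p-\e}+g,\qquad |g|\leq o(1)\sum_i\d_i^p .
\end{equation}
The term $g$ is needed only in Section 5.

\begin{pro}\label{struwe}
A bounded sequence of solutions of $(\mathcal P_\e)$ with weak limit $\o$ has a subsequence which is close to a configuration, with $g=0$. If $z_i$ is a boundary point, we may assume that either $a_{i,n}=0$ or $\l_i|a_{i,n}|\to\infty$.
\end{pro}

\begin{proof}
We use the profile decomposition of Solimini \cite{So} and G\'erard \cite{Ge}, which on $\Sp^n$ reads as follows. If $u\rightharpoonup\o$ in $H^1$, then along a subsequence there are at most countably many points $z_i$, parameters $a_i\to0$, $\l_i\to\infty$ satisfying \eqref{orth}, and non zero $V_i\in D^{1,2}(\R^n)$ with $\sum\|\n V_i\|_2^2<\infty$, such that, in the charts at the $z_i$,
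$$\l_i^{-\b}(\phi u)(a_i+\cdot/\l_i)\rightharpoonup V_i,$$
$$\lim_{J\to\infty}\limsup\Big\|u-\o-\sum_{i\leq J}\phi^{-1}\l_i^\b V_i(\l_i(\cdot-a_i))\Big\|_{p+1}=0.$$
Passing to the limit in the equation gives $L\o=K\o^p$ and $-\D V_i=\vartheta_iK(z_i)V_i^p$, where $V_i\geq0$ and $\vartheta_i:=\lim\l_i^{-\b\e}\in[0,1]$. Since $V_i\neq0$, we have $\vartheta_i>0$. The positive solutions of $-\D V=V^p$ in $\R^n$ are the translates and dilates of $U$ \cite{CGS}. After adjusting $(a_i,\l_i)$ we thus have $V_i=\a_iU$ with $\vartheta_iK(z_i)\a_i^{p-1}=1$. In particular $\a_i\geq c>0$, so there are finitely many profiles. The Sobolev inequality gives $\|u\|_{p+1}\geq c$, so $W\neq0$.

Finally, suppose that $z_i$ is a boundary point and $\l_ia_{i,n}\to t\in\R$. As $u$ is even, $U$ is symmetric about $\{y_n=-t\}$. Hence $t=0$, and we may replace $a_{i,n}$ by $0$.
\end{proof}

\begin{pro}\label{C0}
If $u$ is close to $W$, then $\|u-W\|\to0$ and $u=(1+o(1))W$ uniformly on $\Sp^n$.
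\end{pro}

\begin{proof}
Put $v:=u-W$ and $\ov p:=2n/(n+2)$. By \eqref{alpha}, $\l_i^\e\leq C$, and hence $\d_i^{\pm\e}+W^{\pm\e}\leq C$. If $\o\ne0$ we add an index $i=0$, where $\d_0$ is the positive constant solution of $L\d=\d^p$. Then $W$ is comparable to $\sum\d_i$, and $L^{-1}(W^p)\leq CW$.

We first show that $\|Lv\|_{\ov p}\to0$, which gives $\|v\|\to0$. Clearly $\|g\|_{\ov p}\to0$, and $\|u_+^{p-\e}-W^{p-\e}\|_{\ov p}\to0$ by H\"older's inequality. Next,
$$\Big|W^{p-\e}-\o^{p-\e}-\sum_{i\geq1}(\a_i\d_i)^{p-\e}\Big|\leq C\sum_{i\neq j}\d_i^{p-1}\d_j ,$$
and the right hand side tends to $0$ in $L^{\ov p}$ by \eqref{orth}. Lastly, $\o^{p-\e}\to\o^p$ uniformly, and $\|K(\a_i\d_i)^{p-\e}-\a_i\d_i^p\|_{\ov p}\to0$ by \eqref{alpha}, rescaling and dominated convergence.

We also have $|Lv|\leq C(W^p+|v|^p)$. Therefore
$$|Lv|\leq\sum_i\chi_i+C_1|v|^p,\qquad\chi_i:=\min(|Lv|,C_1\d_i^p).$$
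Take a conformal map of $\Sp^n$ which transforms $\d_i$ into the constant solution. It transforms $\chi_i$ into a uniformly bounded function with the same $L^{\ov p}$ norm. This function tends to $0$ in $L^n$, so its image under $L^{-1}$ tends to $0$ uniformly. Transforming back, we get $L^{-1}\chi_i=o(\d_i)$. Since $L^{-1}$ preserves positivity,
$$|v|\leq\eta W+C_1L^{-1}(|v|^p)\qquad\mbox{with }0<\eta\to0 .$$
For small $\eta$ the function $\ov v:=2\eta W$ satisfies $\ov v\geq\eta W+C_1L^{-1}(\ov v^{\,p})$. Subtracting, we see that $w:=(|v|-\ov v)_+$ satisfies $w\leq pC_1L^{-1}(|v|^{p-1}w)$. Hence $\|w\|_{p+1}\leq C\|v\|_{p+1}^{p-1}\|w\|_{p+1}$, which forces $w=0$ eventually. Thus $|v|\leq2\eta W$.
\end{proof}

\section{Local balancing conditions}

Let $u$ be close to $W$. Fix a base point $z$ and let $B=B_z:=\{i:z_i=z\}$. We work in the chart at $z$ and write again $u,\o,\d_j,g$ for $\phi u,\phi\o,\phi\d_j,\phi^pg$. For $j\in B$ we then have
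$$\d_j=c_0\l_j^{-\b}\theta_j^{2-n},\qquad\theta_j(x):=(\l_j^{-2}+|x-a_j|^2)^{1/2}.$$
Put $q:=p+1-\e$, $K_\e:=K\phi^\e$ and $h:=\o+\sum_{j\notin B}\a_j\d_j$. In a fixed neighborhood of the origin, $h\to\o$ uniformly and $|\n h|+|\n^2h|\leq Ch$. By Proposition \ref{C0} we have there
\begin{equation}\label{loc}
-\D u=K_\e u^{q-1}+g,\qquad u=(1+o(1))\Big(h+\sum_{j\in B}\a_j\d_j\Big),
\end{equation}
as well as $u^{-\e}\leq C$ and $|\D u|\leq Cu^p$.

For $i,j\in B$ we write $j\succ i$ if $\l_j/\l_i\to\infty$. For $i\in B$ we define
\begin{gather*}
H_i:=h+\sum_{j\in B,\ j\neq i,\ j\not\succ i}\a_j\d_j,\qquad e_i:=\l_i^{-\b}H_i(a_i)+\l_i^{\frac52-n},\\
r_i:=\l_i^{-1}e_i^{-\frac1{n-2}},\qquad f_i:=\frac{e_i}{r_i}=\l_ie_i^{\frac{n-1}{n-2}},\qquad k_i:=|\n K(a_i)|+\frac1{\l_i}.
\end{gather*}
The length $r_i$ is the radius of influence of $\d_i$. The second term of $e_i$ serves only to ensure that $r_i\to0$. Let
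$$S:=\int_{\R^n}U^{p+1},\qquad M:=\int_{\R^n}U^p=(n-2)c_0|\Sp^{n-1}|,\qquad\g:=\frac{(p+1)M}S,$$
and denote by $[F]:=S^{-1}\int F(y)U(y)^{p+1}dy$ the average of a function $F$ of $y$. Beta integrals give
\begin{equation}\label{mom}
[\,|y_n|\,]=\mu_n,\qquad[y_k^2]=\frac1{n-2},\qquad\g c_0=\kappa_n .
\end{equation}
In particular $\g=5/4$ if $n=6$, while $\g=3\sqrt2$, $\kappa_4=12$ and $\mu_4=1/2$ if $n=4$.

\begin{pro}\label{bal}
For $i\in B$ we have $e_i\to0$ and $\l_i^{-\b}|\n H_i(a_i)|\leq Cf_i$. There is a domain $\Omega_i$ such that
$$P_i:=\frac{p+1}{\b\a_i^2S}\int_{\Omega_i}g\,\big((x-a_i)\cdot\n u+\b u\big),\qquad Q_i:=\frac{p+1}{\a_i^2S}\int_{\Omega_i}g\,\n u$$
satisfy
\begin{align}
P_i={}&\e+\frac{[y\cdot\n K(a_i+y/\l_i)]}{\b K(z)\l_i}+\frac{\g H_i(a_i)}{\a_i\l_i^\b}\notag\\
&+o\Big(\e+e_i+\frac{k_i}{\l_i}\Big)+O\Big(\sum_{j\succ i}\sqrt{\l_j/\l_i}\;e_j\Big),\label{E}\\
Q_i={}&\frac{[\n K(a_i+y/\l_i)]}{K(z)}+\frac{\g\n H_i(a_i)}{\a_i\l_i^\b}+o(\e+f_i+k_i)+O\Big(\sum_{j\succ i}f_j\Big).\label{F}
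\end{align}
If $z$ is a boundary point and $a_{i,n}=0$, then $k_i$ can be replaced by $|\n K_1(a_i)|+1/\l_i$ in the first $n-1$ components of \eqref{F}. If the speeds in $B$ have bounded ratios, one can take $\Omega_i=B(a_i,\s r_i)$, with $\s>0$ depending only on $n$, the $\a_j$ and a bound for these ratios.
\end{pro}

\begin{proof}
{\bf Step 1: the neck.} Let $j\in B$, $j\neq i$, $j\not\succ i$. By \eqref{orth},
$$\l_i^{-\b}\d_j(a_i)=c_0\big(\l_i/\l_j+\l_i\l_j|a_i-a_j|^2\big)^{-\b}\to0.$$
Hence $e_i\to0$ and $\l_ir_i\to\infty$. From $e_i\geq\a_j\l_i^{-\b}\d_j(a_i)$ we get $r_i\leq C\sqrt{\l_j/\l_i}\,\theta_j(a_i)\leq C\theta_j(a_i)$. As $\theta_j$ is $1$-Lipschitz, for a small fixed $\s$ it is comparable to $\theta_j(a_i)$ on $B(a_i,4\s r_i)$. On this ball we thus have
\begin{equation}\label{H}
H_i+r_i|\n H_i|+r_i^2|\n^2H_i|\leq C\l_i^\b e_i=C\l_i^{-\b}r_i^{2-n}\leq C\d_i .
\end{equation}
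This proves the bound on $\n H_i(a_i)$. It also shows that $\hat H(y):=\l_i^{-\b}e_i^{-1}H_i(a_i+r_iy)$ converges in $C^1(B(0,4\s))$ to a function $\hat h$. The limit is harmonic, because $|\D H_i|\leq CH_i^p$ gives $|\D\hat H|\leq C(\l_ir_i)^{-2}$.

Let $J:=\{j\succ i:\ |a_j-a_i|=o(r_i)\}$. We decrease $\s$ so that $|a_j-a_i|\geq8\s r_i$ for all other $j\succ i$. For every $j\succ i$,
\begin{equation}\label{fast}
\d_j(x)\leq c_0(\l_i/\l_j)^\b\,\l_i^{-\b}|x-a_j|^{2-n}.
\end{equation}
Put $\hat u(y):=\l_i^{-\b}e_i^{-1}u(a_i+r_iy)$, so that $|\D\hat u|\leq C(\l_ir_i)^{-2}\hat u^p$. By \eqref{loc}, \eqref{fast} and elliptic estimates,
\begin{equation}\label{neck}
\hat u\to\a_ic_0|y|^{2-n}+\hat h\qquad\mbox{in }C^1_{loc}(B(0,4\s)\setminus\{0\}).
\end{equation}

{\bf Step 2: removing the faster bubbles.} For $j\in J$ let $\rho_j:=\sqrt{\l_i/\l_j}\;\theta_i(a_j)$. Then $\rho_j=o(\theta_i(a_j))$, $\theta_i(a_j)=o(r_i)$, and
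\begin{equation}\label{rho}
\d_i(a_j)=c_0\l_j^{-\b}\rho_j^{2-n},\qquad(\l_j\rho_j)^{2-n}\leq Ce_j .
\end{equation}
The inequality holds because $\a_i\d_i$ is one of the terms of $H_j$. If $|x-a_j|\geq\rho_j$, then $\theta_i(x)\leq(1+\sqrt{\l_j/\l_i})|x-a_j|$, so $\d_j(x)\leq C\d_i(x)$ by \eqref{fast}. With \eqref{H} this gives
\begin{equation}\label{dom}
u\leq C\d_i\qquad\mbox{on }B(a_i,4\s r_i)\setminus\bigcup_{j\in J}B(a_j,\rho_j).
\end{equation}
Go through $J$ in order of decreasing $\rho_j$, and keep $j$ if $|a_j-a_k|/\rho_k\to\infty$ for every $k$ kept before. Let $J'$ be the set of indices kept. For a large fixed $R$, the balls $B(a_j,R\rho_j/2)$, $j\in J'$, cover the balls removed in \eqref{dom}, and the balls $B(a_j,2R\rho_j)$, $j\in J'$, are disjoint. We set
$$\Omega_i:=B(a_i,\s r_i)\setminus\bigcup_{j\in J'}\ov{B(a_j,R\rho_j)}.$$
For $j\in J'$, \eqref{rho} and \eqref{dom} give $u\leq C\l_j^{-\b}\rho_j^{2-n}$ and $u^{p-1}\leq C\rho_j^{-2}$ on the annulus $R\rho_j/2<|x-a_j|<2R\rho_j$. By the interior gradient estimate,
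\begin{equation}\label{hole}
|\n u|^2+\rho_j^{-2}u^2+u^q\leq C\l_j^{2-n}\rho_j^{2-2n}\qquad\mbox{on }\partial B(a_j,R\rho_j).
\end{equation}

{\bf Step 3: the identities.} Let $X:=x-a_i$, let ${\bf n}$ be the outward normal of $\Omega_i$, and put $E:=\frac12|\n u|^2-\frac1qK_\e u^q$. Since $n-\b q=\b\e$, the Pohozaev identities read
\begin{align*}
\int_{\Omega_i}g\,(X\cdot\n u+\b u)={}&\frac1q\int_{\Omega_i}(X\cdot\n K_\e+\b\e K_\e)u^q\\
&+\int_{\partial\Omega_i}\big(E\,X\cdot{\bf n}-\partial_{\bf n}u\,(X\cdot\n u+\b u)\big),\\
\int_{\Omega_i}g\,\n u={}&\frac1q\int_{\Omega_i}\n K_\e\,u^q+\int_{\partial\Omega_i}\big(E\,{\bf n}-\partial_{\bf n}u\,\n u\big).
\end{align*}

On $\partial B(a_j,R\rho_j)$ we have $|X|\leq C\sqrt{\l_j/\l_i}\,\rho_j$. By \eqref{hole} and \eqref{rho}, this sphere contributes $O(\sqrt{\l_j/\l_i}\,e_j)$ to the first identity, and $O(\l_j(\l_j\rho_j)^{1-n})=O(f_j)$ to the second.

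On the outer sphere, $r_i^nu^q=O((\l_ir_i)^{-n})=o(e_i)$. The remaining terms are quadratic, and we compute them with \eqref{neck}. For the harmonic limit in \eqref{neck} the two boundary integrals do not depend on the radius. Letting the radius tend to $0$, we find the values $\b M\a_i\hat h(0)$ and $M\a_i\n\hat h(0)$. So the outer sphere contributes
$$\b M\a_i\l_i^{-\b}H_i(a_i)+o(e_i)\qquad\mbox{and}\qquad M\a_i\l_i^{-\b}\n H_i(a_i)+o(f_i).$$

In the volume integrals put $x=a_i+y/\l_i$. As $\rho_j=o(\theta_i(a_j))$, every $y$ outside a finite set eventually lies in the rescaled domain. By \eqref{loc}, \eqref{H}, \eqref{fast} and \eqref{alpha},
$$\l_i^{-n}(K_\e u^q\,{\bf 1}_{\Omega_i})(a_i+y/\l_i)\to\a_i^2U^{p+1}(y)\quad\mbox{for a.e. }y.$$
By \eqref{dom} the left hand side is at most $CU^{p+1}$, so the convergence holds in $L^1((1+|y|)^2dy)$. Uniformly on $\Omega_i$ we have $K\to K(z)$ and $\n K_\e/K_\e=\n K/K+o(\e)$, because $\n\phi(0)=0$. The function $|\n K|$ is Lipschitz, even across the equator, so $|\n K(a_i+y/\l_i)|\leq Ck_i(1+|y|)$. This yields the remaining terms of \eqref{E} and \eqref{F}. In the chart at a boundary point, $\n'K:=(\partial_1K,\dots,\partial_{n-1}K)$ is Lipschitz too, which gives the refinement for the first $n-1$ components.
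\end{proof}

\begin{lem}\label{av}
Write $\n K$ for $\n K(a_i+y/\l_i)$ inside the averages.
\begin{enumerate}
\item[(i)] If $z$ is an interior point, then
$$\l_i[y\cdot\n K]\to\frac{\D K(z)}{n-2},\qquad[\n K]=\n K(a_i)+o(1/\l_i).$$
\item[(ii)] If $z$ is a boundary point and $a_{i,n}=0$, then
$$[y\cdot\n K]\to-\mu_n\partial_\nu K(z),\qquad[\n'K]=\n K_1(a_i)-\mu_nb/\l_i+o(1/\l_i).$$
\item[(iii)] If moreover $\n K(z)=0$ and $\l_ia_i\to\xi$, then
$$\l_i[y\cdot\n K]\to\frac{\D K(z)}{n-2}-\mu_n\,b\cdot\xi .$$
\end{enumerate}
\end{lem}

\begin{proof}
We apply Taylor's formula for fixed $y$, and then dominated convergence and \eqref{mom}. Terms which are odd in some $y_k$ average to zero. This gives (i). In (ii) we have $\partial_nK\to-\partial_\nu K(z)\operatorname{sgn}y_n$ and $\l_i(\n'K-\n K_1(a_i))\to Ay'-|y_n|b$. In (iii), $\l_i\n K$ tends to the gradient at $\xi+y$ of
$$\tfrac12Ax'\cdot x'-|x_n|\,b\cdot x'+\tfrac12\partial_n^2K(z)\,x_n^2.\qedhere$$
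\end{proof}

\section{Refined blow up analysis}

In this section $u$ is a sequence of solutions, decomposed as in Proposition \ref{struwe}, and $\Sigma$ is the set of base points. Thus $P_i=0$ and $Q_i=0$, and \eqref{E} implies
\begin{equation}\label{basic}
\e+e_i\leq C\Big(\frac{k_i}{\l_i}+\l_i^{\frac52-n}+\sum_{j\succ i}\sqrt{\l_j/\l_i}\;e_j\Big).
\end{equation}
All inductions on $i\in B$ run from the fastest bubble to the slowest.

\subsection{Location of the blow up points}

\begin{lem}\label{first}
Let $n\geq4$. For $i\in B$,
\begin{equation}\label{one}
\e+e_i\leq C/\l_i,\qquad f_i\leq C\l_i^{-1/(n-2)},\qquad\a_i=\a:=K(z)^{-\b/2}.
\end{equation}
If $z$ is an interior point, then $\n K(z)=0$. If $z$ is a boundary point, then $\n K_1(z)=0$ and $\partial_\nu K(z)\geq0$. If $\partial_\nu K(z)>0$, then for all $i\in B$ we have $a_{i,n}=0$ and
\begin{gather}
\e\l_i+\frac\g\a\,\l_i^{1-\b}H_i(a_i)\to\Lambda(z),\label{Eb}\\
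\n K_1(a_i)-\frac{\mu_nb}{\l_i}+\frac{\g K(z)}{\a\l_i^\b}\n'H_i(a_i)=o\Big(\frac1{\l_i}+f_i\Big)+O\Big(\sum_{j\succ i}f_j\Big).\label{Fb}
\end{gather}
\end{lem}

\begin{proof}
If $e_j\leq C/\l_j$ for all $j\succ i$, the sum in \eqref{basic} is $o(1/\l_i)$. So the first bound in \eqref{one} follows by induction. It implies the second. It also gives $\l_i^\e\to1$, and then \eqref{alpha} determines $\a_i$.

Now \eqref{F} gives $[\n K(a_i+y/\l_i)]\to0$. Hence $\n K(z)=0$ at an interior point and $\n K_1(z)=0$ at a boundary point. Suppose that $\partial_\nu K(z)\neq0$. If $\l_i|a_{i,n}|\to\infty$, the last component of the average tends to $\pm\partial_\nu K(z)$, which is impossible. So $a_{i,n}=0$. Then \eqref{E} and Lemma \ref{av}(ii) give \eqref{Eb}, whose left hand side is nonnegative. Hence $\partial_\nu K(z)>0$.

The first $n-1$ components of \eqref{F} give \eqref{Fb} with an additional error $o(|\n K_1(a_i)|)$. They show in particular that $|\n K_1(a_i)|\leq C(1/\l_i+f_i+\sum_{j\succ i}f_j)$, so this error can be dropped.
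\end{proof}

\subsection{Comparability of the speeds at a boundary point}

\begin{pro}\label{notower}
Let $n\geq5$ and $\partial_\nu K(z)>0$. Then statements (b), (c) and (d) of Theorem \ref{t1} hold.
\end{pro}

\begin{proof}
Let $\l:=\min_B\l_i$ and $T:=\{i\in B:\l_i=O(\l)\}$. Let $d$ be the least distance between two centers with distinct indices in $T$, and put $F:=\l^{2-n}d^{1-n}$. By \eqref{orth}, $\l d\to\infty$. If $\#T=1$ we set $d:=\infty$ and $F:=0$. Since $n\geq5$, for $i\in T$ we have
\begin{equation}\label{low}
e_i\leq C\big((\l d)^{2-n}+\l^{-\b}\big),\qquad f_i\leq C(F+1/\l),\qquad\l^{-\b}=o(1/\l).
\end{equation}
Thus \eqref{Fb} becomes, for $i\in T$,
\begin{multline}\label{force}
\n K_1(a_i)-\frac{\mu_nb}{\l_i}-(n-2)\kappa_nK(z)\sum_{j\in T\setminus\{i\}}\frac{a_i-a_j}{(\l_i\l_j)^\b|a_i-a_j|^n}\\
=o\Big(\frac1\l+F\Big)+O\Big(\sum_{j\in B\setminus T}f_j\Big).
\end{multline}

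{\bf Claim:} if $\#T\geq2$, then $F\leq C\big(d+\sum_{j\in B\setminus T}f_j\big)$.

Otherwise $d+\sum_{B\setminus T}f_j=o(F)$, and then $1/\l=o(F)$ as well. Let $i_0$ belong to a pair at distance $d$, and let $T':=\{i\in T:|a_i-a_{i_0}|=O(d)\}$. For $i\in T'$ put $\eta_i:=\lim(a_i-a_{i_0})/d$ and $t_i:=\lim(\l/\l_i)^\b>0$. We have $\n K_1(a_i)-\n K_1(a_{i_0})=O(d)=o(F)$. Dividing \eqref{force} by $F$, we find a vector $V$, independent of $i\in T'$, such that
$$\sum_{j\in T'\setminus\{i\}}t_it_j\frac{\eta_i-\eta_j}{|\eta_i-\eta_j|^n}=V .$$
Summing over $i$ gives $V=0$. Taking the scalar product with $\eta_i$ and summing then gives $\sum_{i<j}t_it_j|\eta_i-\eta_j|^{2-n}=0$. This is absurd since $\#T'\geq2$, and the claim is proved.

We deduce that $(\l d)^{2-n}=o(1/\l)$. Indeed, by the claim and \eqref{one}, either $F\leq Cd$ or $F=o(\l^{-1/(n-2)})$. In the first case $(\l d)^{2-n}\leq C\l^{-2(n-2)/n}$, and $2(n-2)>n$. In the second case $(\l d)^{1-n}=o(\l^{-(n-1)/(n-2)})$, which is the same assertion.

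By \eqref{low} and \eqref{Eb}, it follows that $\e\l_i\to\Lambda(z)>0$ for $i\in T$. Since $\e\l_j\leq C$ for all $j\in B$, we get $T=B$. This proves (b).

The claim now reads $F\leq Cd$. Hence $d\geq c\,\ell_\e$ and $F=O(\ell_\e)$. Note also that $1/\l=o(\ell_\e)$. Let $G$ and $\ov a$ be as in (c), and put $\xi_i:=\lim(a_i-\ov a)/\ell_\e$ for $i\in G$. Dividing \eqref{force} by $\ell_\e$ gives
$$\frac{\n K_1(\ov a)}{\ell_\e}+A\xi_i-(n-2)\sum_{j\in G\setminus\{i\}}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^n}=o(1),\qquad i\in G.$$
As $\sum\xi_i=0$, summing over $G$ yields $\n K_1(\ov a)=o(\ell_\e)$. What remains is the equation $\n\mathcal F_{z,\#G}(\xi)=0$. This proves (c).

If $A$ is invertible, then $\ov a=o(\ell_\e)$ for every $G$. So $G=B$ and $a_i/\ell_\e\to\xi_i$. A critical point satisfies $\sum A\xi_i\cdot\xi_i=(n-2)\sum_{i<j}|\xi_i-\xi_j|^{2-n}$, so $m(z)=1$ if $A$ is negative definite. If $m(z)=1$, then \eqref{force} says that $\l_i\n K_1(a_i)\to\mu_nb$, that is, $\l_ia_i\to\xi(z)$.
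\end{proof}

\subsection{Blow up at critical points of $K$}

\begin{pro}\label{crit}
Let $n\geq5$, and let $z\in\Sigma$ be an interior point or a boundary Morse point. Then for all $i\in B$,
\begin{equation}\label{Ec}
\e\l_i^2+\frac\g\a\,\l_i^{2-\b}H_i(a_i)\to\Theta(z).
\end{equation}
If $z$ is a Morse point, then also $\l_ia_i\to\xi(z)$.
\end{pro}

\begin{proof}
We show by induction that
\begin{equation}\label{two}
k_i\leq C/\l_i,\qquad\e+e_i\leq C/\l_i^2 .
\end{equation}
Assume this for all $j\succ i$. Then $\sqrt{\l_j/\l_i}\,e_j=o(\l_i^{-2})$ and $f_j=o(1/\l_i)$ for these $j$. Since $\l_i^{5/2-n}=o(\l_i^{-2})$, \eqref{basic} gives $\e+e_i\leq Ck_i/\l_i$. Therefore $f_i=o(\l_ie_i)=o(k_i)$, and \eqref{F} reduces to
\begin{equation}\label{small}
[\n K(a_i+y/\l_i)]=o(k_i).
\end{equation}

Suppose first that $z$ is an interior point or that $\l_i|a_{i,n}|\to\infty$. Then $\n K(a_i+y/\l_i)-\n K(a_i)$ is $O(|y|/\l_i)$ on balls $\{|y|<R\}$ with $R\to\infty$, and it is $O(k_i(1+|y|))$ everywhere. So \eqref{small} gives $|\n K(a_i)|\leq C/\l_i+o(k_i)$. In the remaining case $z$ is a boundary Morse point and $a_{i,n}=0$. Then Lemma \ref{av}(ii) and \eqref{small} give
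$$|\n K(a_i)|\leq C|a_i|\leq C|\n K_1(a_i)|\leq C/\l_i+o(k_i).$$
In both cases \eqref{two} follows.

If $z$ is a Morse point, then $|a_i|\leq C|\n K(a_i)|\leq C/\l_i$. At a boundary point this forces $a_{i,n}=0$. By \eqref{small} and Lemma \ref{av}(i), (ii), we obtain $\l_ia_i\to\xi(z)$. In all cases Lemma \ref{av}(i), (iii) now gives $\l_i[y\cdot\n K]\to\widetilde\D K(z)/(n-2)$. Multiplying \eqref{E} by $\l_i^2$ yields \eqref{Ec}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

The decomposition \eqref{dec} follows, for all $n\geq4$, from Propositions \ref{struwe} and \ref{C0} and from \eqref{one}. The set $\Sigma$ is the blow up set, so it is symmetric about the equator. Statements (b)--(d) are Proposition \ref{notower}. Statement (a) follows from Lemma \ref{first} and \eqref{Ec}. Indeed $H_i(a_i)\geq\o(z)+o(1)$; for $n=5$ we have $\l_i^{2-\b}\to\infty$; and for $n=6$ we have $\b=2$ and $\g/\a=\frac54K(z)$.

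We prove (e). Since $\l_i|a_i|\leq C$ for all $i\in B$, \eqref{orth} shows that no two speeds in $B$ are comparable. Let $1$ be the index of the slowest bubble in $B$, so that $H_1=h$. For every other $i\in B$ we have $H_i(a_i)\geq\a\d_1(a_i)\geq c\l_1^\b\to\infty$.

If $n\leq6$, this contradicts \eqref{Ec}, so $m(z)=1$. For $n=6$, \eqref{Ec} is then \eqref{rate}. For $n=5$ it gives $\o=0$.

If $n\geq7$, \eqref{Ec} gives $\e\l_1^2\to\Theta(z)$. If there is another index $i\in B$, then $\e\l_1^2\leq C(\l_1/\l_i)^2\to0$. Hence $\widetilde\D K(z)=0$, and \eqref{Ec} gives $\e\l_i^2\to0$ for all $i\in B$.

It remains to prove \eqref{rate} for $n=5$ under the additional assumption. Let $\l_*$ be the least speed of all the bubbles, and let $z_*$ be the corresponding base point. As $\e\l_*^2\leq\e\l_1^2\leq C$, statements (a) and (b) show that $\n K(z_*)=0$. So $z_*$ is a Morse point with $\Theta(z_*)\neq0$ and $m(z_*)=1$. Since $\o=0$, we have $h=O(\l_*^{-3/2})$ near every point of $\Sigma$. Thus \eqref{Ec} at $z_*$ gives $\e\l_*^2\to\Theta(z_*)>0$, whence $\l_1\leq C\l_*$. Then $\l_1^{1/2}h(a_1)\to0$, and \eqref{Ec} at $z$ is \eqref{rate}. \qed

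\subsection{Proof of Theorem \ref{t3}(a)}

Let $n=4$ and $z\in\Sigma$. By Lemma \ref{first}, $\partial_\nu K(z)>0$. By \eqref{Eb}, $\d_j(a_i)$ is bounded for $j\neq i$, $j\not\succ i$, so $\l_j|a_i-a_j|\to\infty$ for these pairs. Hence \eqref{Eb} reads
\begin{equation}\label{E4}
\e\l_i+\sum_{j\neq i,\ j\not\succ i}w_{ij}\to\Lambda_\o,\qquad w_{ij}:=\frac{12}{\l_j|a_i-a_j|^2}.
\end{equation}
In particular $\Lambda_\o\geq0$. Since $f_j\leq C\l_j^{-1/2}$ for all $j$, \eqref{Fb} gives
\begin{equation}\label{F4}
\frac{\sqrt{\l_i}\,\n K_1(a_i)}{K(z)}=24\sum_{j\neq i,\ j\not\succ i}\frac{a_i-a_j}{\sqrt{\l_i}\,\l_j|a_i-a_j|^4}+o(1).
\end{equation}
The contribution of $j$ has length $(\l_j/\l_i)^{1/2}w_{ij}^{3/2}/\sqrt3=w_{ij}\sqrt{w_{ji}/3}$. If $i\succ j$, it tends to $0$. If $\l_i$ and $\l_j$ are comparable, then $w_{ji}\leq\Lambda_\o+o(1)$ by \eqref{E4}. Therefore
$$\sqrt{\l_i}\,|\n K_1(a_i)|\leq K(z)\Lambda_\o^{3/2}/\sqrt3+o(1).$$

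Consider a maximal set of indices with speeds comparable to some $\l$, and put $\xi_i:=\lim\sqrt\l\,a_i$ for these indices. By \eqref{F4}, $A\xi_i=\sum_jc_{ij}(\xi_i-\xi_j)$ with $c_{ij}=c_{ji}\geq0$. Let $\xi_i^-$ be the component of $\xi_i$ in the negative eigenspace of $A$. Multiplying by $\xi_i^-$ and summing gives $\sum A\xi_i^-\cdot\xi_i^-\geq0$, so $\xi_i^-=0$. Consequently, for all $i\in B$,
$$\l_i|a_i|^2\leq C_*+o(1),\qquad C_*:=\frac{K(z)^2\Lambda_\o^3}{3\varrho^2}.$$
Suppose that $m(z)\geq2$, and let $i$ be the index of the fastest bubble. Then $\l_j|a_i-a_j|^2\leq4C_*+o(1)$ for all $j\neq i$. By \eqref{E4}, $C_*>0$ and $3(m(z)-1)/C_*\leq\Lambda_\o$. This is the stated bound. \qed

\section{Construction of blowing up solutions}

\subsection{A pseudogradient for the reduced functional}

Let $\o$ be a non degenerate limit. We consider
$$I_\e(u):=\frac12\|u\|^2-\frac1q\int_{\Sp^n}Ku_+^q$$
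on the even functions of $H^1(\Sp^n)$. At each prescribed point $z$ we place $m(z)$ bubbles with $\a_i=K(z)^{-\b/2}$. At a boundary point we take $a_{i,n}=0$, and $Q_i$ stands for its first $n-1$ components. To each interior bubble we add its mirror image. Together with $\o$ this defines an even function $W_t$, where $t=(a_i,\l_i)_i$.

The parameter $t$ will range over compact sets $\mathcal N_\e$ such that every sequence $t_\e\in\mathcal N_\e$ gives a configuration, and the speeds at any one point have uniformly bounded ratios. Since the results of Sections 2 and 3 apply to a subsequence of every such sequence, the expansions below are uniform on $\mathcal N_\e$.

Let $(X_l)_{l\geq1}$ be the list of the vector fields $\l_i\partial_{\l_i}$ and $-\l_i^{-1}\partial_{a_{i,k}}$, and put $Z_l:=X_lW_t$. Lemma \ref{red} provides $u_t=W_t+v_t$ with
$$\n I_\e(u_t)=\sum_lc_l(t)Z_l,\qquad\langle v_t,Z_l\rangle=0,\qquad\|v_t\|+|c(t)|\to0 .$$
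Thus $u_t$ is close to $W_t$, with $g=\sum c_lLZ_l$. By Proposition \ref{C0}, $u_t$ is positive and satisfies \eqref{dec}. It therefore suffices to find $t$ with $c(t)=0$. We define $P_i$ and $Q_i$ with $\Omega_i=B(a_i,\s r_i)$, so that they are continuous in $t$.

\begin{lem}\label{pg}
Fix $w>0$ and let $\e$ be small. If all $P_i$ and $Q_i$ vanish at $t$, then $c(t)=0$. The function $\widetilde I(t):=I_\e(u_t)$ and the vector field
$$Y:=\sum_i\big(wP_i\,\l_i\partial_{\l_i}-\l_i^{-2}Q_i\cdot\partial_{a_i}\big)$$
satisfy $Y\widetilde I>0$ wherever $c(t)\neq0$.
\end{lem}

\begin{proof}
Put $R_l:=P_i$ if $X_l=\l_i\partial_{\l_i}$, and $R_l:=Q_{i,k}/\l_i$ if $X_l=-\l_i^{-1}\partial_{a_{i,k}}$. Up to a positive constant,
$$R_l=\sum_{l'}c_{l'}\int_{\Omega_i}\psi_l\,LZ_{l'},$$
where $\psi_l$ is $(x-a_i)\cdot\n u_t+\b u_t$ or $\l_i^{-1}\partial_ku_t$. Apart from a mirror image, $Z_l$ is the same expression with $\a_i\d_i$ in place of $u_t$. By \eqref{dom} and gradient estimates, $\theta_i|\n u_t|\leq C\d_i$ on $\Omega_i$, so $|\psi_l|\leq C\d_i$ there. Moreover $\l_i^{-\b}u_t(a_i+\cdot/\l_i)\to\a_iU$ in $C^1_{loc}$, and $\int\d_j^p\d_i\to0$ for $j\neq i$. The functions $y\cdot\n U+\b U$ and $\partial_kU$ are pairwise orthogonal in $D^{1,2}$. Dominated convergence now gives $R=(D+o(1))c$, with $D$ a constant positive diagonal matrix. This proves the first assertion.

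Next, $X_l\widetilde I=\sum_{l'}c_{l'}\langle Z_{l'},Z_l+X_lv_t\rangle$, and $\langle Z_{l'},X_lv_t\rangle=-\langle X_lZ_{l'},v_t\rangle\to0$. So $(X_l\widetilde I)_l=(D'+o(1))c$, with $D'$ again constant, positive and diagonal. Since $Y=\sum w_lR_lX_l$ with $w_l\in\{w,1\}$, the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

At each point $z$ let $E^\pm$ be the positive and negative eigenspaces of $A$. Superscripts $\pm$ denote the corresponding components, and a dot denotes the derivative along $Y$. We choose a small $\rho>0$, then small $\eta,w>0$, and finally $\e$.

{\bf Points of type (I).} Write $m=m(z)$ and $\mathcal F=\mathcal F_{z,m}$. The set of $m$-tuples of distinct points of $E^+$ is not empty, because $E^+\neq\{0\}$ if $m\geq2$. The restriction $\mathcal F^+$ of $\mathcal F$ to this set is nonnegative and proper. Let $N^+$ be a non empty sublevel set of $\mathcal F^+$ at a regular value, and let $N^-:=\{\xi^-\in(E^-)^m:|\xi^-|\leq\rho\}$. For small $\rho$, on $N^+\times N^-$,
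\begin{equation}\label{block}
\begin{aligned}
&\n\mathcal F(\xi)\cdot\n\mathcal F^+(\xi^+)>0\qquad\mbox{if }\xi^+\in\partial N^+,\\
&\n\mathcal F(\xi)\cdot\xi^-=\sum_iA\xi_i^-\cdot\xi_i^--(n-2)\sum_{i<j}\frac{|\xi_i^--\xi_j^-|^2}{|\xi_i-\xi_j|^n}<0\qquad\mbox{if }\xi^-\neq0 .
\end{aligned}
\end{equation}
We take
$$\l_i=s_i\Lambda(z)/\e,\quad|s_i-1|\leq\eta,\qquad a_i=\ell_\e\xi_i,\quad\xi\in N^+\times N^-.$$
As in \eqref{low}, $e_i=o(\e)$ and $f_i=O(\ell_\e)$. Proposition \ref{bal} and Lemma \ref{av}(ii) give
$$P_i=\e\big(1-s_i^{-1}+o(1)\big),\qquad Q_i=\frac{\ell_\e}{K(z)}\big(\n_{\xi_i}\mathcal F(\xi)+O(\eta)+o(1)\big).$$
Hence
$$\dot s_i=w\e\,(s_i-1+o(1)),\qquad\dot\xi=-\frac{\e^2}{K(z)\Lambda(z)^2}\big(\n\mathcal F(\xi)+O(\eta)+o(1)\big).$$
By \eqref{block}, $Y$ points strictly inward where $\xi^+\in\partial N^+$. It points strictly outward where $|\xi^-|=\rho$ or $|s_i-1|=\eta$.

{\bf Points of type (II).} For the single bubble at $z$ we take
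$$\l_i=s\sqrt{\Theta_\o(z)/\e},\quad s\in[\tfrac12,2],\qquad\l_ia_i=\xi(z)+\zeta,\quad|\zeta^\pm|\leq\rho .$$
If $n=6$, the term $\g\a_i^{-1}\l_i^{-\b}h(a_i)$ in \eqref{E} equals $\frac54K(z)\o(z)\l_i^{-2}+o(\e)$. Otherwise it is $o(\e)$; for $n=5$ this holds because $\o=0$, so that $h=O(\e^{3/4})$. In all cases $e_i=O(\e)$ and $f_i=o(1/\l_i)$. Proposition \ref{bal} and Lemma \ref{av} give
$$P_i=\e\big(1-s^{-2}+O(\rho)+o(1)\big),\qquad Q_i=\frac{A\zeta+o(1)}{K(z)\l_i}.$$
Hence $\dot s=wsP_i$ and
$$\dot\zeta=-\frac{Q_i}{\l_i}+wP_i\,(\xi(z)+\zeta)=-\frac{A\zeta+O(w)+o(1)}{K(z)\l_i^2}.$$
So $Y$ points strictly inward where $|\zeta^+|=\rho$, and strictly outward where $|\zeta^-|=\rho$ or $s\in\{\frac12,2\}$.

{\bf Conclusion.} In these coordinates $\mathcal N_\e=\mathcal N_{in}\times\mathcal N_{out}$. The first factor carries the variables $\xi^+$ and $\zeta^+$. The second carries the other variables and is a product of closed balls and intervals.

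Suppose that $c(t)\neq0$ on $\mathcal N_\e$. Then $Y\widetilde I>0$ on this compact set. We replace $Y$ by a smooth field so close to it that this inequality and all the strict boundary inequalities persist. Since $\widetilde I$ is bounded, every orbit leaves $\mathcal N_\e$ in finite time. An orbit can leave only through $\mathcal N_{in}\times\partial\mathcal N_{out}$, and it leaves as soon as it reaches this set. Hence the exit point depends continuously on the initial point. Fix a point of $\mathcal N_{in}$ and project the exit point to the second factor. This is a retraction of $\mathcal N_{out}$ onto its boundary, which contradicts Brouwer's theorem. So $c(t)=0$ for some $t\in\mathcal N_\e$. \qed

\subsection{Proof of Theorem \ref{t3}(b)}

Take $\l_i=1/(\e\tau_i)$ and $a_i=\sqrt\e\,\xi_i$, where $(\tau,\xi)$ lies in a compact set on which the $\tau_i$ are positive and the $\xi_i$ are distinct. Then $e_i=O(\e)$ and $f_i=O(\sqrt\e)$. Proposition \ref{bal} and Lemma \ref{av}(ii) give
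$$P_i=\e\big(\tau_i\partial_{\tau_i}\mathcal G+o(1)\big),\qquad Q_i=\sqrt\e\,\big(\n_{\xi_i}\mathcal G+o(1)\big),$$
where
$$\mathcal G(\tau,\xi):=\sum_i\Big(\frac{A\xi_i\cdot\xi_i}{2K(z)}+\ln\tau_i-\Lambda_\o\tau_i\Big)+12\sum_{i<j}\frac{\tau_i\tau_j}{|\xi_i-\xi_j|^2}.$$
By the Brouwer degree and Lemma \ref{pg}, every non degenerate critical point of $\mathcal G$ yields a solution. For $m=1$ we take $(\tau,\xi)=(1/\Lambda_\o,0)$.

For $m=2$, let $e$ be a unit eigenvector of $A$ for $\varrho$, and use the variables $\xi_1+\xi_2$ and $\zeta:=\xi_1-\xi_2$. For fixed $\tau$, the function $\mathcal G$ is critical at
$$\xi_1+\xi_2=0,\qquad\zeta=(48K(z)\tau_1\tau_2/\varrho)^{1/4}e.$$
Up to the factor $1/(2K(z))$, its Hessian there has the diagonal blocks $A$ and $A-\varrho\,\mathrm{Id}+4\varrho\,e\otimes e$. They are invertible because $\varrho$ is simple. The critical value is
$$\ln\tau_1+\ln\tau_2-\Lambda_\o(\tau_1+\tau_2)+2\sqrt{3\varrho\,\tau_1\tau_2/K(z)} .$$
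This function of $\tau$ has a negative definite Hessian, and it is critical at $1/\tau_1=1/\tau_2=\Lambda_\o-\sqrt{3\varrho/K(z)}>0$. We have found a non degenerate critical point of $\mathcal G$. \qed

\subsection{Proof of Corollary \ref{c1}}

Let $y_1,\dots,y_{n+1}$ be the coordinates of $\R^{n+1}$, with $\Sp^n_+=\{y_{n+1}>0\}$. The function $\psi:=y_{n+1}^2-\frac1{n+1}$ satisfies $-\D_{g_0}\psi=2(n+1)\psi$. For small $\tau$ put $\o_0:=1+\tau\psi$ and $K_0:=\o_0^{-p}L\o_0>0$. The linearized operator at $\o_0$ is
$$-\D_{g_0}-n-2p(n+1)\tau\psi+O(\tau^2).$$
At $\tau=0$ its kernel on even functions is spanned by $y_1,\dots,y_n$. The matrix $(\int\psi y_jy_k)_{j,k\leq n}$ equals $-\frac1n\int\psi^2$ times the identity. By first order perturbation theory, $\o_0$ is non degenerate for small $\tau\neq0$. Fix such a $\tau$. By the implicit function theorem, every even $K$ close to $K_0$ in $C^0$ has a non degenerate solution with $0<\o<2$.

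Given $z\in\ov{\Sp^n_+}$, any $2$-jet at $z$ with value $K_0(z)$ is the jet of a smooth $K$ on $\ov{\Sp^n_+}$ which is arbitrarily close to $K_0$ in $C^0$. Indeed, it suffices to glue the Taylor polynomial to $K_0$ in a small ball.

For $n=6$, take $z$ interior, $\n K(z)=0$ and $D^2K(z)=-4K(z)^2\,\mathrm{Id}$. Then $\Theta_\o(z)=3K(z)-\frac54K(z)\o(z)>0$, and Theorem \ref{t2} applies. The even extension of $K$ is smooth, so the extended solutions give the example on $\Sp^6$. For $n=4$, take for $z$ a non degenerate critical point of $K_1$ with $\partial_\nu K(z)>12\sqrt2\,K(z)^{3/2}$. Then $\Lambda_\o>0$, and Theorem \ref{t3}(b) applies. \qed

\section{Appendix}

We include the standard reduction used in Section 5.

\begin{lem}\label{red}
In the setting of Section 5.1, for small $\e$ there is a $C^1$ map $t\mapsto(v_t,c(t))$, defined near $\mathcal N_\e$, such that $v_t$ is even, $\langle v_t,Z_l\rangle=0$ for all $l$, $\n I_\e(W_t+v_t)=\sum c_l(t)Z_l$, and $\|v_t\|+|c(t)|\to0$ uniformly on $\mathcal N_\e$.
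\end{lem}

\begin{proof}
As in the first part of the proof of Proposition \ref{C0}, we have $\|\n I_\e(W_t)\|\to0$ and
$$(p-\e)KW_t^{p-1-\e}-pK\o^{p-1}-p\sum_i\d_i^{p-1}\to0\qquad\mbox{in }L^{n/2},$$
where the sum includes the mirror images. Hence $I_\e''(W_t)Z_l\to0$ in $H^1$. Also, the Gram matrix of the $Z_l$ tends to a positive diagonal matrix.

Let $\Pi$ be the projection onto the orthogonal complement of the $Z_l$ in the even functions. We claim that the self-adjoint operator $\Pi I_\e''(W_t)$ is uniformly invertible on this complement. Otherwise there is a sequence $\psi\perp Z_l$ with $\|\psi\|=1$ and $I_\e''(W_t)\psi=\sum d_lZ_l+o(1)$. Testing with the $Z_l$ gives $d_l\to0$.

The weak limit of $\psi$ is an even element of the kernel of $L-pK\o^{p-1}$, so it vanishes. The weak limit of $\psi$ rescaled around a bubble solves $-\D\Psi=pU^{p-1}\Psi$ in $D^{1,2}(\R^n)$. By \cite{BE}, the solutions of this equation are spanned by $y\cdot\n U+\b U$ and $\partial_1U,\dots,\partial_nU$. For a boundary bubble, $\Psi$ is moreover even in $y_n$. So the orthogonality conditions give $\Psi=0$. It follows that $\int(K\o^{p-1}+\sum\d_i^{p-1})\psi^2\to0$. Testing with $\psi$ then gives $\|\psi\|\to0$, a contradiction.

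Finally, $\|I_\e''(W_t+v)-I_\e''(W_t)\|\to0$ as $\|v\|\to0$, uniformly in $t$ and small $\e$. The contraction principle gives a unique small $v_t\perp Z_l$ with $\Pi\n I_\e(W_t+v_t)=0$, and $\|v_t\|+|c(t)|\leq C\|\n I_\e(W_t)\|$. The dependence on $t$ is $C^1$ by the implicit function theorem.
\end{proof}

\end{document}
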